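# Stability islands for any number of interacting particles between soft walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of $N$ repelling particles of unequal masses in a one-dimensional (1D) billiard with error-function walls is studied analytically. Regular islands, known numerically for two particles, are proved to exist for arbitrarily steep walls. For $N=2$ and Coulomb or Yukawa repulsion of any strength, there is an elliptic periodic orbit for every mass ratio. Its rotation angle in the hard-wall limit is explicit and independent of the masses. For arbitrary $N$ and weak repulsion, we find all Floquet multipliers of a "zigzag" orbit on which neighbours collide with opposite momenta. The single collision closest to a wall controls all $N-1$ transverse modes. If the heavier end particle is lighter than its neighbour, the orbit is elliptic. If it is heavier, the orbit is hyperbolic, but becomes elliptic in an energy window where an end particle almost reaches the top of the wall. For almost all parameters, these elliptic orbits are surrounded by invariant tori of positive measure. Islands therefore occur for every $N$ and almost all masses.

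## I. Introduction

A billiard is the limit of smooth systems with increasingly steep walls, and its ergodic properties need not survive the smoothing. Turaev and Rom-Kedar proved that elliptic islands can appear near tangent orbits [2] and near orbits entering a corner [3]. With Rapoport they found elliptic orbits in a symmetric example of arbitrary dimension [4]. Islands caused by soft walls have also been observed with cold atoms [5].

Less is known for interacting particles. Oliveira, Manchein and Beims [1] mapped two particles between error-function walls onto a soft right triangular billiard. They found islands numerically and attributed them to double collisions, in which a particle feels the wall and its partner at once. Three particles on a ring were studied numerically in [6]. On the rigorous side, Donnay proved non-ergodicity for two smoothly interacting planar particles [7]. Rom-Kedar and Turaev proved it for any number of identical particles at high energy in dimension at least two, using motions that avoid collisions [8]. On a line, collisions cannot be avoided and the mass ratios become essential. The closest results there concern balls falling under gravity. Wojtkowski found a linearly stable orbit of two balls when the lower one is lighter [9], and Cheng and Wojtkowski studied the linear stability of such an orbit for many balls [10].

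Here we prove that the model of [1] has islands, and we extend this conclusion to any number of particles. Theorem 1 covers two particles with any mass ratio and interaction strength. This includes ratios such as $1.8$, for which the sections in [1] look almost entirely chaotic. Theorem 2 covers any $N$, in the limit of point-like collisions that [1] left for analytical study. It needs no symmetry and no ordering of the interior masses. Both theorems give invariant tori of positive measure, with all non-degeneracy conditions verified.

Section II defines the model, and Section III treats its billiard limit. Section IV states and proves the two theorems. Section V discusses their consequences and limitations.

## II. The 1D soft walls model with $N$ particles

On the region $q_1<\dots<q_N$ consider

$$
H=\sum_{i=1}^N\left[\frac{p_i^2}{2m_i}+W(q_i)\right]+\sum_{i<k}V(q_k-q_i)=E, \tag{1}
$$

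where

$$
W(q)=F_0\left[\Psi\Big(\frac q\sigma\Big)+\Psi\Big(\frac{L-q}\sigma\Big)\right],\qquad
\Psi(y)=\tfrac12\operatorname{erfc}\frac{y}{\sqrt2},\qquad
V(r)=V_0\frac{e^{-r/\nu}}{r}. \tag{2}
$$

This is the wall potential of [1], shifted so that the walls lie at $0$ and $L$. Their height is $F_0$ and their softness is $\sigma$. The range $0<\nu\le\infty$ is fixed, and $\nu=\infty$ is the Coulomb case. By $V_0=0$ we mean elastic point collisions. The energy surface is compact for $E<F_0$.

A periodic orbit has $2N-2$ multipliers, the eigenvalues of its linearized return map at fixed energy. We call the orbit

- *elliptic* if the multipliers are simple, non-real and of modulus one;
- *hyperbolic* if none has modulus one;
- *KAM stable* if each of its neighbourhoods in the energy surface contains invariant $N$-dimensional tori whose union has positive Liouville measure.

A KAM stable orbit excludes ergodicity of its energy surface.

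## III. The 1D soft model and its billiard limit

In the coordinates $\sqrt{m_i}\,q_i$, point particles between hard walls form a billiard in a simplex. For $N=2$ this is the right triangle of [1,11]. Convergence of steep potentials to impacts is known for regular reflections [12,13]. Our orbits hit several orthogonal faces simultaneously, so we need the following version. The jump formula in it is the usual one for billiards with a potential [14].

**Lemma 1.** *Let*

$$
H_\varepsilon=\sum_j\left[\frac{\pi_j^2}{2\mu_j}+\Phi\Big(\frac{r_j}{\varepsilon}\Big)\right]+K(P)+U_\varepsilon(r,X).
$$

*Here $(r_j,\pi_j)$ and $(X,P)$ are canonical pairs, $K$ is quadratic, $\Phi(y)$ is $1/y$ or $F_0\Psi(y)$, and $U_\varepsilon\to U$ in $C^2$. In the limit system, replace $\Phi$ by elastic reflections at $r_j=0$. Take a segment of a limit trajectory that begins and ends away from the faces. Suppose it has finitely many impacts, possibly simultaneous, with normal speeds $v_j$ satisfying $0<\mu_jv_j^2/2<\sup\Phi$.*

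*Then, near the initial point, the flow map of $H_\varepsilon$ converges in $C^1$ to the limit flow map. The derivative of the limit map obeys the variational equations between impacts, with the jumps*

$$
\delta r_j\to-\delta r_j,\qquad
\delta\dot r_j\to-\delta\dot r_j+\frac{2\,\partial_{r_j}U}{\mu_jv_j}\,\delta r_j. \tag{3}
$$

*The convergence is locally uniform in additional parameters.*

*Proof.* It suffices to treat a short time interval around one instant of impact. Faces that are not hit can be absorbed into $K$ and $U_\varepsilon$.

Let $Y(s,h)$ solve $\mu Y_{ss}=-\Phi'(Y)$ with energy $h$ and turning point at $s=0$. Put $v(h)=\sqrt{2h/\mu}$. For large $Y$, quadrature gives $|s|=Y/v+G(Y,h)$, with

$$
G,\,G_h,\,G_{hh}=O(\ln Y),\qquad G_Y,\,G_{Yh}=O(Y^{-1}),\qquad G_{YY}=O(Y^{-2}).
$$

Implicit differentiation shows that $r(\tau,h)=\varepsilon Y(\tau/\varepsilon,h)$ has three properties as $\varepsilon\to0$:

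- $r$, $r_h$, $r_{hh}$ converge uniformly to $v|\tau|$, $v'|\tau|$, $v''|\tau|$.
- $r_\tau$ and $r_{\tau h}$ are bounded, and converge to $v\operatorname{sgn}\tau$ and $v'\operatorname{sgn}\tau$ locally uniformly on $\tau\ne0$.
- $r_{\tau\tau}\ge0$, and it tends to zero locally uniformly on $\tau\neq0$.

The variables $(\tau_j,h_j)$ are canonical, and $H_\varepsilon=\sum h_j+K+U_\varepsilon$. With $U_j=\partial_{r_j}U_\varepsilon$,

$$
\dot\tau_j=1+U_j\,r_h,\qquad \dot h_j=-U_j\,r_\tau .
$$

On a short interval $\dot\tau_j\ge1/2$. The vector field is bounded and converges away from the hypersurfaces $\tau_j=0$, which are crossed transversally. Hence the trajectories converge.

In the variational equations, all coefficients but one are bounded and converge almost everywhere. The exception is the term $-U_jr_{\tau\tau}\delta\tau_j$ in $\delta\dot h_j$. Put $B_j(t)=\int^tU_jr_{\tau\tau}\,dt'$. We have

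$$
r_{\tau\tau}\dot\tau_j=\frac{d r_\tau}{dt}-r_{\tau h}\dot h_j,
$$

and $\dot\tau_j$ is close to $1$ near the impact. Thus $B_j$ is bounded and converges to a step of height $2v_jU_j$.

Replacing $\delta h_j$ by $\delta h_j+B_j\delta\tau_j$ removes the exceptional term. All remaining coefficients are bounded and converge almost everywhere, so the solutions converge by Gronwall's inequality. In the limit, $\delta\tau_j$ is continuous and $\delta h_j$ jumps by $-2v_jU_j\delta\tau_j$. Since $r=v|\tau|$ in the limit, this is (3). The argument applies along every convergent sequence of initial points and parameters, which gives the uniformity. ∎

## IV. Results

Subsections A and B construct the orbits and find their multipliers. The statements on KAM stability are proved in Subsection C.

### A. The quasi-hard limit for two particles

**Theorem 1.** *Let $N=2$. Fix any masses, any $V_0>0$, and a compact interval of energies in $(V(L),F_0)$. For all sufficiently small $\sigma$, there is an elliptic periodic orbit at every energy in this interval. It is KAM stable for almost every such energy.*

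*In the Coulomb case, its multipliers $e^{\pm i\alpha}$ satisfy*

$$
\lim_{\sigma\to0}\cos\alpha=-1+x+x^2\,\frac{\operatorname{artanh}\sqrt{1-x}}{\sqrt{1-x}},\qquad x=\frac{V_0}{EL}, \tag{4}
$$

*whatever the masses.*

*Proof of ellipticity.* Begin with hard walls. Let $r=q_2-q_1$ and $\mu=m_1m_2/(m_1+m_2)$. Place the centre of mass at rest at $X=m_2L/(m_1+m_2)$. The particles then reach the two walls together, when $r=L$, with momenta $\mp p$, where

$$
p=\sqrt{2\mu(E-V(L))}.
$$

Both momenta are reversed, so the motion is periodic. Let $T$ be its period.

Apply (3) with $r_1=q_1$ and $r_2=L-q_2$. For both particles $\partial_{r_j}U=|V'(L)|$ and $m_jv_j=p$. The two particles therefore undergo the same linear jump, and the centre of mass decouples from $r$. It moves freely between impacts. The linearized return map on $(\delta X,\delta\dot X)$ is thus conjugate to

$$
-\begin{pmatrix}1&0\\-2|V'(L)|/p&1\end{pmatrix}\begin{pmatrix}1&T\\0&1\end{pmatrix},
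\qquad\text{so}\qquad
\cos\alpha=\frac{|V'(L)|\,T}{p}-1. \tag{5}
$$

The momentum $p$ is acquired during half a period, and $|V'|$ is strictly decreasing. Hence

$$
p=\int_0^{T/2}|V'(r(t))|\,dt>\frac T2\,|V'(L)|. \tag{6}
$$

So $-1<\cos\alpha<1$ at every energy. In the Coulomb case,

$$
T=L\sqrt{2\mu/E}\,\left[\sqrt{1-x}+x\operatorname{artanh}\sqrt{1-x}\right],
$$

and (5) becomes (4).

By Lemma 1 with $\varepsilon=\sigma$, the soft return map converges in $C^1$ to the hard one. Since $1$ is not a multiplier, the fixed point persists. It is elliptic and analytic in $E$. ∎

For later use, note that the two sides of (6) have ratio tending to $1$ as $E\downarrow V(L)$. The analytic function $\cos\alpha$ in (5) therefore tends to $1$ while staying below it. It is not constant on any interval.

### B. The soft case for $N$ particles

By reflecting the box, we may assume that the heavier end particle is on the left. Put

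$$
Z=\sum_{i=1}^N\frac1{m_i},\qquad E_*=F_0\,m_NZ .
$$

**Theorem 2.** *Let $N\ge2$. Let $\mathcal B$ be a closed ball of mass vectors on which $m_1>m_N$ and $m_1\ne m_2$. Let $\mathcal I\subset(0,1)$ be a compact interval. For every sufficiently small $\sigma$ there is $V_*>0$ such that, for $0<V_0<V_*$, the system (1) has a family of periodic orbits with the following properties.*

*(a) If $m_1<m_2$, the orbit is elliptic for all $m\in\mathcal B$ and $E/E_*\in\mathcal I$.*

*(b) If $m_1>m_2$, it is hyperbolic for these parameters. It is elliptic for every $m\in\mathcal B$ and all $E$ in an interval of positive length that shrinks to $E_*$ as $\sigma\to0$.*

*(c) For almost every $(m,E)$ in either elliptic range, the orbit is KAM stable.*

The masses excluded by the hypotheses lie on finitely many hyperplanes. We first work at $V_0=0$ and restore the interaction in Step 6. All $o(\cdot)$ terms refer to $\sigma\to0$ and are uniform in the parameters.

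**Step 1: the time spent at a wall.** A particle of mass $m$ and energy $h<F_0$ travels from its turning point to a fixed distance $x\in(0,L)$ from the wall in time

$$
t=\sqrt{m/2}\,\left[xh^{-1/2}+\sigma D(h)\right]+O(e^{-c/\sigma^2}), \tag{7}
$$

where

$$
D(h)=\int_{y_h}^\infty\left[(h-F_0\Psi(y))^{-1/2}-h^{-1/2}\right]dy-y_hh^{-1/2},\qquad F_0\Psi(y_h)=h .
$$

The error comes from the Gaussian tails. Its derivatives in $x$ and $h$ obey the same bound. This holds for $h$ bounded away from zero, as long as $\eta=F_0-h$ exceeds a power of $\sigma$.

The function $D$ is smooth on $(0,F_0)$. To study it near the top of the wall, substitute $u=F_0-F_0\Psi(y)$ on $y_h<y<0$. Up to a function smooth at $h=F_0$,

$$
D=\int_0^{F_0/2-\eta}s^{-1/2}k(\eta+s)\,ds,\qquad k(u)=\frac1{F_0|\Psi'(y(u))|}.
$$

The function $k$ is decreasing, and $k(u)\sim1/\big(u\sqrt{2\ln(1/u)}\big)$ as $u\to0$. For small $\eta$ it follows that

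$$
|D|\le C\eta^{-1/2},\qquad D'(h)\ge\eta^{-1/2}[k(\eta)-k(2\eta)]-C\ge\eta^{-5/4}. \tag{8}
$$

We use two ranges of $h$.

- The *low range* is a fixed compact subinterval of $(0,F_0)$. On it, $\sigma D\to0$ and $\sigma D'\to0$.
- The *top range* is a compact interval in $(F_0/2,F_0)$ that $\sigma D'$ maps onto $[\Lambda,2\Lambda]$. The constant $\Lambda>0$ is chosen in Step 5.

By (8), the top range exists for small $\sigma$. On it $\eta\to0$ and $\eta\ge c\sigma^{4/5}$, so again $\sigma D\to0$.

**Step 2: the zigzag orbit.** We seek a motion in which particles $j$ and $j+1$ always collide at one point $x_j$, with opposite momenta $\pm p_j$. Such a collision reverses both momenta. Each particle then keeps its energy $h_i$ and oscillates in its own cell. Collisions with odd $j$ occur at times $0$ modulo $T$, and those with even $j$ at times $T/2$.

Let $t_i$ be the time particle $i$ takes to cross its cell, counted from the turning point for the end particles. The conditions are

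$$
m_j[h_j-W(x_j)]=m_{j+1}[h_{j+1}-W(x_j)]\quad(1\le j<N),\qquad t_i=T/2\quad(1\le i\le N). \tag{9}
$$

Fix $h_N=h$ in either range. By (7), these equations converge in $C^1$ in the remaining unknowns. The limit system has the non-degenerate solution

$$
m_ih_i=\frac{p^2}2,\qquad p=\sqrt{2m_Nh},\qquad x_j=\frac LZ\sum_{i\le j}\frac1{m_i},\qquad T=\frac{2L}{pZ}. \tag{10}
$$

Since $m_1>m_N$, the energy $h_1$ stays in a compact subset of $(0,F_0)$. The implicit function theorem gives a solution of (9), analytic in $(m,h)$.

The derivatives $\partial_hx_j$ are bounded, because $\sigma D'$ is bounded. The first equations in (9) then give

$$
E=m_NZh+o(1),\qquad \partial_hE=m_NZ+o(1).
$$

Thus $h$ and $E$ are equivalent parameters, and $h=F_0$ corresponds to $E_*$.

**Step 3: linearization.** As in Wojtkowski's work [9], we use the individual energies as coordinates. Let $\delta h_i$ be the energy variation of particle $i$, and let $a_i$ be its time delay. Crossing the cell leaves $\delta h_i$ unchanged and adds $(\partial t_i/\partial h_i)\,\delta h_i$ to $a_i$.

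Suppose collision $j$ is displaced by $\xi$ in space and $\tau$ in time. Put $M_j=m_j+m_{j+1}$. The delays before $(-)$ and after $(+)$ the collision are

$$
a_j^\mp=\tau\mp\frac{m_j\xi}{p_j},\qquad a_{j+1}^\mp=\tau\pm\frac{m_{j+1}\xi}{p_j},
\qquad\text{so}\qquad \xi=\frac{p_j(a_{j+1}^--a_j^-)}{M_j}.
$$

To first order, the total momentum of the pair at the collision is

$$
\delta P=\frac{m_j[\delta h_j-W'(x_j)\xi]-m_{j+1}[\delta h_{j+1}-W'(x_j)\xi]}{p_j}.
$$

The energy passed from $j$ to $j+1$ is the centre-of-mass velocity times the momentum transfer, namely $2p_j\,\delta P/M_j$.

With $e_i$ the standard basis of $\mathbb R^N$, introduce

$$
y_i=\frac{a_i}{\sqrt{m_i}},\qquad z_i=-\sqrt{m_i}\,\delta h_i,\qquad
n_j=\frac{\sqrt{m_j}\,e_j-\sqrt{m_{j+1}}\,e_{j+1}}{\sqrt{M_j}},\qquad S_j=I-2n_jn_j^{T}.
$$

The collision formulas become exactly

$$
y\to S_jy,\qquad z\to S_j\big[z-\kappa_j(n_j\cdot y)\,n_j\big],\qquad
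\kappa_j=2p_j\,\frac{m_j-m_{j+1}}{M_j}\,W'(x_j). \tag{11}
$$

A half-period of flight acts as $y\to y+\Theta z$, where $\Theta=\operatorname{diag}(-m_i^{-1}\partial t_i/\partial h_i)$. By (7) and (10),

$$
\Theta=\frac T{2p^2}\big(I-\lambda\,e_Ne_N^T\big)+o(1),\qquad
\lambda=\frac{2\sqrt{2m_N}\,h}{T}\,\sigma D'(h). \tag{12}
$$

All $n_j$ are orthogonal to $e_*=(m_i^{-1/2})_i$. Fixing the energy means $z\perp e_*$, and the flow direction is $(y,z)=(e_*,0)$. The return map therefore acts on $e_*^\perp\times e_*^\perp$.

By (10), $x_1$ tends to $\ell=L/(m_1Z)$. Since $m_1>m_N$, this collision is strictly closer to a wall than any other. With $\kappa=|\kappa_1|$, the Gaussian form of $W'$ gives

$$
\sigma^2\ln\kappa\to-\ell^2/2,\qquad \kappa_j=o(\kappa)\ \ (j\ge2),\qquad
\operatorname{sgn}\kappa_1=\operatorname{sgn}(m_2-m_1). \tag{13}
$$

Let $S_{\rm o}$ and $S_{\rm e}$ be the products of the $S_j$ with odd and even $j$. Put $R=S_{\rm e}S_{\rm o}$, and let $\Pi$ be the orthogonal projection onto $e_*^\perp$. Compose the odd collisions, a flight, the even collisions and a flight. After measuring $z$ in units of $\sqrt\kappa$, the result is

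$$
\mathcal M=\begin{pmatrix}R&0\\0&R\end{pmatrix}
\left[I+\sqrt\kappa\begin{pmatrix}0&\Pi\,(S_{\rm o}\Theta S_{\rm o}+R^T\Theta R)\\-\operatorname{sgn}(\kappa_1)\,n_1n_1^T&0\end{pmatrix}+o(\sqrt\kappa)\right]. \tag{14}
$$

The orthogonal matrix $R$ depends only on the masses. This exactness is what makes the exponentially small term in (14) detectable.

**Step 4: the spectrum of $R$.** We use the classical two-colour description of a product of reflections [15]. The Gram matrix of the $n_j$ is $I-J$, where $J$ is the Jacobi matrix of order $N-1$ with zero diagonal and

$$
J_{j,j+1}=\beta_j=\frac{m_{j+1}}{\sqrt{M_jM_{j+1}}}.
$$

Its spectrum is simple and symmetric about zero. It lies in $(-1,1)$, because the Gram matrix is positive definite. Every eigenvector has non-zero first and last components.

Let $c_k$ be the non-negative eigenvalues, with unit eigenvectors $f^{(k)}$. Define

$$
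\theta_k=2\arccos c_k,\qquad w_k=\big(f^{(k)}_1\big)^2>0,\qquad
\tilde w_k=\frac{m_N}{M_{N-1}}\,\frac{\big(f^{(k)}_{N-1}\big)^2}{1-c_k^2}>0 .
$$

We claim that the eigenvalues of $R$ on $e_*^\perp$ are the numbers $e^{\pm i\theta_k}$, all simple, and that a corresponding unit eigenvector $\zeta$ satisfies

$$
|n_1\cdot\zeta|^2=w_k,\qquad |e_N\cdot\zeta|^2=\tilde w_k. \tag{15}
$$

Suppose first that $c_k>0$, and write $f=f^{(k)}$. The odd and even parts of $f$ have equal norms, so

$$
A=\sqrt2\sum_{j\ \rm odd}f_jn_j,\qquad B=\sqrt2\sum_{j\ \rm even}f_jn_j
$$

are unit vectors. For odd $j$ we have $n_j\cdot A=\sqrt2f_j$ and $n_j\cdot B=-\sqrt2c_kf_j$. For even $j$ the roles of $A$ and $B$ are exchanged. Hence $A\cdot B=-c_k$, and $S_{\rm o}$, $S_{\rm e}$ act on the plane of $A$ and $B$ as the reflections with these normals. Their product is a rotation by $\pm\theta_k$.

The projection of $n_1$ onto this plane is $\sqrt2f_1A$. The vector $e_N$ is orthogonal to one of $A$ and $B$, and its product with the other is $-f_{N-1}\sqrt{2m_N/M_{N-1}}$. For a real vector $v$, the number $|v\cdot\zeta|^2$ is half the squared length of its projection. This gives (15).

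The eigenvalue $c_k=0$ occurs only for even $N$, and then $f$ is supported on odd $j$. The vector $\zeta=\sum f_jn_j$ satisfies $S_{\rm o}\zeta=-\zeta$ and $S_{\rm e}\zeta=\zeta$, and (15) is immediate. These planes and this line account for all $N-1$ dimensions, which proves the claim.

**Step 5: the multipliers.** The first factor in (14) is orthogonal. Its eigenvalue $e^{i\theta_k}$ is double, with eigenvectors $(\zeta,0)$ and $(0,\zeta)$. The vectors $S_{\rm o}\zeta$ and $R\zeta$ are unit multiples of $\bar\zeta$ and $\zeta$. By (12) and (15), the matrix multiplying $\sqrt\kappa$ in (14), compressed to this eigenspace, is

$$
\begin{pmatrix}0&Tp^{-2}(1-\lambda\tilde w_k)\\-\operatorname{sgn}(\kappa_1)\,w_k&0\end{pmatrix}+o(1).
$$

First-order perturbation theory gives the multipliers

$$
e^{i\theta_k}\big[1\pm i\Delta_k+o(\sqrt\kappa)\big] \tag{16}
$$

and their complex conjugates, where

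$$
\Delta_k^2=\frac{2L\,|W'(x_1)|}{E}\;\frac{m_2-m_1}{m_2+m_1}\;w_k\,(1-\lambda\tilde w_k). \tag{17}
$$

In the low range $\lambda\to0$. For the top range, choose $\Lambda$ so large that $\lambda\tilde w_k\ge2$ for all $k$ and all $m\in\mathcal B$. In both ranges $|\Delta_k|$ is comparable to $\sqrt\kappa$.

If $\Delta_k^2<0$, the two multipliers (16) lie off the unit circle. If $\Delta_k^2>0$, they are separated by a distance of order $\sqrt\kappa$ and lie within $o(\sqrt\kappa)$ of the circle. The spectrum of a real symplectic map is invariant under inversion in the unit circle. This inversion moves each of them by $o(\sqrt\kappa)$, so it fixes each of them. They are therefore simple, non-real and of modulus one.

By (17), all $\Delta_k^2$ have the sign of $m_2-m_1$ in the low range, and the opposite sign in the top range. This proves (a) and (b) for point collisions.

**Step 6: restoring the interaction.** Fix $\sigma$. Near each instant of collision, use relative and centre-of-mass coordinates for the colliding pairs, which are disjoint. Write

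$$
V(r)=\frac{V_0}r+V_0\,\frac{e^{-r/\nu}-1}{r}.
$$

The second term is smooth and $O(V_0)$, as are the interactions between non-colliding particles. Lemma 1 applies with $\varepsilon=V_0$ and $\Phi(y)=1/y$.

The return map therefore converges in $C^1$ as $V_0\to0$, uniformly on the compact parameter sets. No multiplier equals $1$, so the orbit persists and is analytic in $(m,E)$. Its multipliers converge uniformly. Ellipticity and hyperbolicity are open conditions for symplectic maps, so (a) and (b) follow. ∎

### C. Dependence on the parameters and invariant tori

We use the following theorem of Rüssmann and Sevryuk [16,17].

> Let $H_0$ be a real analytic function of the actions near the closure of a bounded connected domain. Suppose the components of $\nabla H_0$ are linearly independent functions. Then every analytic perturbation that is small enough on a fixed complex neighbourhood has invariant Lagrangian tori. These are graphs over the angles and carry Diophantine quasi-periodic motion. The measure of their complement tends to zero with the size of the perturbation.

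The idea of obtaining non-degeneracy from external parameters is standard; see, for example, [18]. We need it in the following form.

**Lemma 2.** *Consider an analytic family of Hamiltonians and elliptic periodic orbits, with parameter $b$ in a connected open set. The energy may be one of the parameters. Let the multipliers be $e^{\pm i\alpha_l(b)}$, $1\le l<N$. If $1,\alpha_1,\dots,\alpha_{N-1}$ are linearly independent functions of $b$, then the orbit is KAM stable for almost every $b$.*

*Proof.* Work on a small ball of parameters, where independence still holds by analyticity. Apply isoenergetic reduction and Floquet's theorem [19]. The motion near the orbit is then governed by an analytic Hamiltonian, periodic in the phase $\varphi$ along the orbit. Its quadratic part is $\omega(b)\cdot I$, where $2\pi\omega_l=\pm\alpha_l$ modulo $2\pi$.

Rescale the transverse variables by $\delta$ and restrict the actions to $I\in[1,2]^{N-1}$. Introduce an action $I_0$ conjugate to $\varphi$. Regard the components of $b$ as further actions, with cyclic angles $\chi$. This gives

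$$
I_0+\omega(b)\cdot I+G(b)+O(\delta). \tag{18}
$$

The added function $G$ affects only the motion of $\chi$. Choose it so that $1$, the $\omega_l$ and the $\partial G/\partial b_j$ are linearly independent. A sum $G=\sum_je^{d_jb_j}$ with suitable $d_j$ will do, since a finite-dimensional space contains only finitely many of these exponentials.

The unperturbed frequencies of (18) are $(1,\ \omega,\ I\cdot\partial_b\omega+\nabla G)$. A linear relation between them is affine in $I$, so it extends to $I=0$ and must be trivial. The quoted theorem applies.

The parameter $b$ is conserved, hence constant on each torus. A Lagrangian torus inside a level set of $b$ is invariant under translations of $\chi$. It therefore projects to an invariant $N$-torus of the original system, within $O(\delta)$ of the orbit.

By Fubini's theorem, the set of $b$ for which these tori have zero measure has measure tending to zero with $\delta$. So for any fixed neighbourhood size, the exceptional parameters form a null set. A countable union over sizes finishes the proof. ∎

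*End of the proof of Theorem 1.* As $\sigma\to0$, the function $\alpha(E)$ converges uniformly to the non-constant function given by (5). It is therefore non-constant for small $\sigma$, and Lemma 2 applies with $b=E$. ∎

*Proof of Theorem 2(c).* We first establish two independence properties that hold on every ball of masses.

(i) The functions $1$ and $\theta_k$, for $c_k>0$, are linearly independent.

(ii) The functions $\sqrt{w_k}$ of $m$ are linearly independent. So are the functions $\sqrt{w_k(\lambda\tilde w_k-1)}$ of $(m,\lambda)$, on any open set where all radicands are positive.

Put $g_j=m_j/M_j$. These are coordinates on the space of mass ratios, and $\beta_j^2=(1-g_j)g_{j+1}$. Thus $m\mapsto\beta$ is an open map.

A Jacobi matrix with positive off-diagonal entries is determined by its eigenvalues and the squared first components of its unit eigenvectors [20]. Hence $\beta\mapsto(c_k,w_k)$ is continuous and injective. Its values lie in the manifold

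$$
2\sum_{c_k>0}w_k+\sum_{c_k=0}w_k=1,
$$

which has dimension $N-2$, the same as the space of $\beta$. By invariance of domain, this map is open.

The positive $c_k$ therefore fill an open set, which gives (i). The vector $(\sqrt{w_k})$ fills an open piece of an ellipsoid centred at the origin, which gives the first part of (ii).

Reading $J$ from its other end shows in the same way that the $\tilde w_k$ are pairwise distinct at some point of any ball. At that point, the square roots in the second part of (ii) have distinct branch points in $\lambda$. They are therefore independent.

Now take $V_0=0$ and either elliptic range. By (16), the span of $1$ and the angles $\alpha_l$ is generated by $1$ and by the half-sums and half-differences of the paired angles:

$$
\hat\theta_k=\theta_k+o(\sqrt\kappa)\quad(c_k>0),\qquad \hat\Delta_k=\Delta_k+o(\sqrt\kappa)\quad(\text{all }k).
$$

Suppose that, for a sequence $\sigma\to0$, there is an identity in $(m,h)$,

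$$
u_0+\sum u_k\hat\theta_k+\sum v_k\hat\Delta_k\equiv0,\qquad |u|^2+|v|^2=1. \tag{19}
$$

Choose closed balls $\mathcal B_1,\mathcal B_2\subset\mathcal B$ with $\min_{\mathcal B_1}\ell>\max_{\mathcal B_2}\ell$. By (13),

$$
\max_{\mathcal B_1}\kappa=o\big(\min_{\mathcal B_2}\kappa\big).
$$

On $\mathcal B_1$, the identity (19) and property (i) give $|u|=O(\max_{\mathcal B_1}\sqrt\kappa)$. In particular $|v|\to1$.

On $\mathcal B_2$, divide (19) by $\sqrt\kappa$. The terms containing $u$ tend to zero. In the top range, $\sigma D'$ takes every value in $[\Lambda,2\Lambda]$, so the limiting values of $\lambda$ fill an interval. Passing to a subsequence along which $v$ converges, we obtain from (17) a non-trivial relation between the functions in (ii). This is a contradiction.

Thus $1,\alpha_1,\dots,\alpha_{N-1}$ are independent for every sufficiently small $\sigma$. Independence is witnessed by a non-zero determinant of values at finitely many parameter points. By Step 6, it persists for small $V_0>0$. Lemma 2 with $b=(m,E)$ completes the proof. ∎

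## V. Conclusions

The islands observed numerically in [1] have rigorous counterparts for arbitrarily steep walls and any number of particles. Two kinds of double collision produce them.

For two particles, the repulsion acts while both are being reflected by the walls. It focuses nearby trajectories by an amount independent of the masses, and inequality (6) prevents it from focusing too strongly. The soft right triangular billiard is thus non-ergodic for every mass ratio and almost every energy covered by Theorem 1.

For $N$ particles, the wall acts while two particles collide. With hard walls and point collisions, all $\kappa_j$ vanish and perturbations of the zigzag orbit grow linearly. The tail of a soft wall supplies one dominant term, which couples to every mode and fixes its stability through (17). For $N\ge3$ independent masses with a common continuous distribution, case (a) of Theorem 2 has probability $1/3$, whatever $N$ is. In that case the islands lie on compact energy surfaces whenever $E<F_0$, and ergodicity fails.

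In case (b), the elliptic window lies above the escape energy, since $E_*>F_0$. The tori then give a positive measure of trajectories that remain trapped forever, although escape is energetically allowed. If the system is enclosed in a larger hard box, the tori are unaffected and again exclude ergodicity.

Three limitations remain. KAM stability is proved for almost all parameters, not for all. The threshold $V_*$ in Theorem 2 is not estimated, and in view of (13) it should be expected to be exponentially small in $1/\sigma^2$. Finally, the size of the islands is not estimated, so these results do not determine the mean finite-time Lyapunov exponents measured in [1].
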